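# The least singular value of linearized random matrix products: the sharp order for linearly many factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the least singular value of the translated linearization of a product of $M$ independent $n\times n$ random matrices. For subgaussian entries of variance $1/n$, possibly discrete, and a shift in the spectral bulk, it is of order $1/(Mn)$, uniformly for $M=O(n)$. Earlier lower bounds deteriorate exponentially in $M$. No polynomial lower bound holds for $M\gg n\log^2 n$. For fixed $M$ and entries with bounded fourth moments, we also improve the tail bound of Chaudhuri, Jain and Pillai to one that is linear down to probability $n^{-1/2}$.

## 1. Introduction

Let $X_1,\dots,X_M$ be independent $n\times n$ random matrices with independent entries. To study the eigenvalues of $X_1\cdots X_M$ by Hermitization, one needs a lower bound on the least singular value of a translated block linearization. For fixed $M$, polynomial bounds go back to O'Rourke and Soshnikov [OS]. Kopel, O'Rourke and Vu [KOV] reached the correct scale up to a small power of $n$ and deduced local universality. Chaudhuri, Jain and Pillai [CJP] simplified that proof and weakened its hypotheses to bounded fourth moments.

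These arguments lose a factor each time they pass from one block to the next. For growing $M$, the best bound we know of is due to Han [H1, Theorem 2.2]. It has the form $n^{-O(M)}$ and requires a bounded density, and the discrete case is left open there. The same exponential loss occurs for non-Hermitian periodic band matrices, for which [H2] records that polynomial bounds are plausible but unknown. See also [H3] on Gaussian block band models.

In this paper we remove the exponential loss for the linearization and prove a matching upper bound.

### 1.1 The smallest singular value of the translated linearization

Write $X_k=n^{-1/2}(\xi^{(k)}_{rs})$, where all the complex random variables $\xi^{(k)}_{rs}$ are independent. Put $N=Mn$. For $u=(u_1,\dots,u_M)\in(\mathbb C^n)^M$, define
$$(Y(z)u)_k=X_ku_{k+1}-zu_k,\qquad k\in\mathbb Z/M\mathbb Z .$$
This is the linearization of [BJW], translated by $z$. The matrix in [CJP] is $\sqrt n\,Y(z/\sqrt n)$. We write $s_{\min}$ for the least singular value.

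**Theorem 1.1.** *Fix $K,L\ge1$ and $\kappa,\delta\in(0,1/2)$. Suppose that every entry satisfies*
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,\qquad \mathbb E\exp(|\xi|^2/K^2)\le2. \tag{1}$$
*If $1\le M\le Ln$ and $\kappa\le|z|\le1-\kappa$, then for all $\varepsilon>0$,*
$$\mathbb P\Big(s_{\min}(Y(z))<\frac{\varepsilon}{Mn}\Big)+\mathbb P\Big(s_{\min}(Y(z))>\frac1{\varepsilon Mn}\Big)\le C(\varepsilon+n^{-1/2})^{1-\delta},$$
*where $C$ depends only on $K,L,\kappa,\delta$.*

The range of $M$ is optimal up to a factor $\log^2 n$.

**Proposition 1.2.** *Let the entries be standard complex Gaussians, and let $M/(n\log^2n)\to\infty$. There are $z_n$ with $|z_n|^2\to1/2$ such that $\mathbb P(s_{\min}(Y(z_n))\le N^{-D})\to1$ for every fixed $D$.*

For fixed $M$, a separate and shorter argument works under exactly the moment hypotheses of [CJP].

**Theorem 1.3.** *Suppose that every entry satisfies $\mathbb E\xi=0$, $\mathbb E|\xi|^2\ge c_2>0$ and $\mathbb E|\xi|^4\le C_4$. If $\Lambda\ge1$ and $\Lambda^{-1}\le|z|\le\Lambda$, then for all $\varepsilon>0$,*
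$$\mathbb P\big(s_{\min}(Y(z))\le\varepsilon/n\big)\le C\Lambda^{5M}(\varepsilon+n^{-1/2}),$$
*where $C$ depends only on $c_2,C_4,M$.*

**Remark 1.4.** Theorem 1.1 of [CJP] concerns $\varepsilon=n^{-A}$ and $\Lambda=n^{A/1000M}$ for small $A$, and bounds this probability by $Cn^{-A/1000M}$. Theorem 1.3 gives $Cn^{-0.995A}$ for every $A\le1/2$. Theorem 1.1 answers the question of [H1] for discrete subgaussian entries and $z$ in the bulk. It does not cover the spectral edge or heavy tails, and we do not know whether one can take $\delta=0$.

As in [RV1], we study vectors $u$ annihilated by almost all rows of $Y(z)$. The main estimate, Proposition 2.8, says that every coordinate of such a vector is $O(\|u_\ell\|/\sqrt n)$, for *every* block $\ell$. Its proof has two steps.

- We first discard the last block row, and show that the two ends $u_1,u_M$ control every coordinate. To do so we follow a subspace of dimension about $(1-|z|^2)n$ along the product. In this dimension, the norm of a linear functional is a martingale up to a factor $1+O(1/n)$ per block.
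- We then expose the last block row one row at a time, adjusting a quadratic form so that a resolvent trace stays constant. This gains the factor $1/\sqrt n$.

A reverse Hölder inequality for the columns of $Y(z)^{-1}$ then avoids any loss from a union bound over the blocks.

Several ingredients have precedents. Following subspaces along a product is classical for Lyapunov exponents [N, HJ], and transfer arguments for cyclic models appear in [H2]. Lemma 2.4 is a rough version of the correspondence between sketching and ridge regularization [DLLM, LPJBT]. Holding a resolvent trace fixed is the barrier idea of [BSS]. Letwin and Polavarapu [LP] control the normal vector of an unshifted matrix by successive exposure. The deduction of the upper bound follows [RV2].

### 1.2 An application of Theorem 1.1

The proof also controls the translated product itself.

**Corollary 1.5.** *Under the hypotheses of Theorem 1.1,*
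$$\mathbb P\Big(s_{\min}(X_1\cdots X_M-z^MI)<\frac{\varepsilon|z|^M}{n}\Big)\le C(\varepsilon+n^{-1/2})^{1-\delta}.$$

## 2. Proof of Theorem 1.1

### 2.1 Conventions and standard estimates

In this section, constants depend only on $K,L,\kappa$ and any displayed subscripts. We may assume that $n$ is large. We may also assume that the entries have densities on $\mathbb C$: replace $\xi$ by $\sqrt{1-h}\,\xi+\sqrt h\,g$ with $g$ an independent standard complex Gaussian, and let $h\to0$ at the end. Then $Y=Y(z)$ and all the $X_k$ are almost surely invertible.

We use three terms, always uniformly in all indices.

- An event is *overwhelming* if it fails with probability at most $C_pn^{-p}$ for every $p$.
- A random variable $Z\in[0,\infty]$ is *tame* if $\mathbb E\min(Z,n)^p\le C_p$ for every $p\ge1$. Equivalently, $\mathbb P(Z>t)\le C_p(t^{-p}+n^{-p})$ for all $t,p\ge1$.
- A random variable $W\ge0$ is *nondegenerate* if $\mathbb P(W\le\varepsilon)\le C_\delta(\varepsilon+n^{-1/2})^{1-\delta}$ for all $\varepsilon>0$ and $\delta\in(0,1)$.

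Sums, products and fixed positive powers of tame variables are tame. So are averages of $n^{O(1)}$ of them, since on an overwhelming event none exceeds $n$. If $W$ is nondegenerate and $Z$ is tame, then $W/Z$ is nondegenerate. To see this, split according to whether $Z>(\varepsilon+n^{-1/2})^{-\delta}$.

Let $\xi$ be a vector of independent variables satisfying (1), and let $X$ be one of the factors. We use the following standard facts.

**(F1)** For deterministic $w$ and $B$, we have $\|w^*\xi\|_{L^p}\le C_p\|w\|$ and $\|\xi^*B\xi-\operatorname{tr}B\|_{L^p}\le C_p\|B\|_{\rm HS}$; see [BS, Lemma B.26].

**(F2)** With overwhelming probability, $\|X\|\le C$. For each $\gamma>0$ there is $c_\gamma>0$ with the following property. Fix a subspace $F$ of dimension at most $c_\gamma n$, and let $X_I$ consist of a fixed set $I$ of rows. With overwhelming probability, $\big|\|X_Iu\|^2-|I|/n\big|\le\gamma$ for all unit $u\in F$. Both statements follow from Bernstein's inequality and a net.

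**(F3)** For $w\ne0$ and $t\ge0$,
$$\sup_{\zeta\in\mathbb C}\mathbb P\Big(\Big|\sum_r\xi_rw_r-\zeta\Big|\le t\Big)\le C\Big(\frac t{\|w\|}+\frac{\sum_r|w_r|^3}{\|w\|^3}\Big).$$
This is the Berry–Esseen theorem, applied to whichever of the real and imaginary parts has larger variance. It also holds under the hypotheses of Theorem 1.3.

### 2.2 One factor on a fixed subspace

Fix $\gamma>0$, on which the constants in this subsection may depend. Let $V$ be a deterministic $n\times d$ matrix with orthonormal columns, where $1\le d\le(1-\gamma)n$. Put $v_i=V^*X^*e_i$, so that $\mathbb Ev_iv_i^*=I/n$.

**Lemma 2.1.** *Let $\tilde X$ be $X$ with a fixed set of at most two rows deleted. With overwhelming probability, $c\|w\|\le\|\tilde XVw\|\le C\|w\|$ for all $w\in\mathbb C^d$.*

*Proof.* Split the rows of $\tilde X$ into sets $I_1,I_2$ with $|I_1|=\lceil(1-\gamma/2)n\rceil$ and $|I_2|\ge\gamma n/3$. For a small constant $\theta>0$, put
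$$S=\sum_{i\in I_1}v_iv_i^*,\qquad R=(S+\theta)^{-1},\qquad R_i=(S-v_iv_i^*+\theta)^{-1},\qquad g=\tfrac1n\operatorname{tr}R.$$
By (F1) and $R_i\succeq R$, with overwhelming probability $v_i^*R_iv_i\ge g-1$ for all $i\in I_1$. Then
$$d\ge\operatorname{tr}SR=\sum_{i\in I_1}\frac{v_i^*R_iv_i}{1+v_i^*R_iv_i}\ge|I_1|(1-1/g),$$
so $g\le2/\gamma$. Hence the spectral subspace $F_0$ of $S$ for $[0,\theta]$ has dimension at most $4\theta n/\gamma$.

The space $F_0$ is independent of the rows in $I_2$. For small $\theta$, (F2) shows that $X_{I_2}V$ is bounded below by a constant on $F_0$. Write $w=w_0+w_1$ with $w_0\in F_0$ and $w_1\perp F_0$. The lower bound follows from
$$\|X_{I_1}Vw\|\ge\sqrt\theta\,\|w_1\|,\qquad \|X_{I_2}Vw\|\ge c\|w_0\|-C\|w_1\|.$$
The upper bound is (F2). ∎

**Lemma 2.2.** *Let $S=V^*X^*XV$, and let $\mathcal E$ be the event of Lemma 2.1 with no rows deleted. For each fixed unit vector $b$ and each $p\in\mathbb R$,*
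$$\mathbb E\Big[\mathbf 1_{\mathcal E}\big((1-d/n)\,b^*S^{-1}b\big)^p\Big]\le1+C_p/n .$$

*Proof.* We use the leave-one-out method of [BS]. Put $R=(S+n^{-2})^{-1}$ and $R_i=(S-v_iv_i^*+n^{-2})^{-1}$. Since $\|R\|\le\|R_i\|\le n^2$, Lemma 2.1 shows that these norms have bounded moments of all orders.

The Sherman–Morrison formula gives $|b^*(R-R_i)b|\le|v_i^*R_ib|^2$, which is $O(1/n)$ in every $L^q$. Burkholder's inequality for the row-exposure martingale then gives
$$\|b^*Rb-\mathbb Eb^*Rb\|_{L^q}\le C_qn^{-1/2}. \tag{2}$$
Averaging over a basis, both estimates also hold with $\frac1n\operatorname{tr}R$ in place of $b^*Rb$.

Put $g=\frac1n\mathbb E\operatorname{tr}R$, $\ \epsilon_i=v_i^*R_iv_i-g$ and $\phi_i=b^*v_iv_i^*R_ib$. In every $L^q$ we have $\epsilon_i=O(n^{-1/2})$ and $\phi_i=O(1/n)$. We claim that
$$\mathbb E\phi_i\epsilon_i=O(n^{-2}). \tag{3}$$
Writing $\varsigma_l=\mathbb E\xi_l^2$, direct expansion gives
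$$\mathbb E(\xi^*D\xi-\operatorname{tr}D)(\xi^*B\xi-\operatorname{tr}B)=\sum_{l\ne m}D_{lm}(B_{ml}+\bar\varsigma_l\varsigma_mB_{lm})+\sum_l(\mathbb E|\xi_l|^4-1)D_{ll}B_{ll}.$$
For $D=w'w^*$, this is $O(\|w\|\|w'\|\|B\|)$. So, conditionally on the other rows, the covariance of $\phi_i$ and $v_i^*R_iv_i$ is $O(n^{-2}\|R_i\|^2)$. The remaining contribution to (3) is $\frac1n\mathbb E[b^*R_ib\,(\frac1n\operatorname{tr}R_i-g)]$, which is $O(n^{-2})$ by (2) and Cauchy–Schwarz. This proves (3).

Now $1=n^{-2}b^*Rb+\sum_i\phi_i/(1+g+\epsilon_i)$, and all the denominators are at least $1$. Expand to first order in $\epsilon_i$, with remainder at most $|\phi_i|\epsilon_i^2$. By (3),
$$\mathbb Eb^*Rb=1+g+O(1/n).$$
Averaging over an orthonormal basis gives $g=\frac dn(1+g)+O(1/n)$. Therefore $W=(1-d/n)b^*Rb$ satisfies $\mathbb EW=1+O(1/n)$ and $\mathbb E(W-1)^2=O(1/n)$.

On $\mathcal E$, the variable $(1-d/n)b^*S^{-1}b$ equals $W+O(n^{-2})$ and lies between two positive constants. A second-order Taylor bound for $x^p$ at $x=1$ finishes the proof. ∎

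### 2.3 The open chain

Index both rows and coordinates by $[M]\times[n]$, and write $u(j)$ for a coordinate of $u$. Fix a set $J$ of $\nu\in\{1,2\}$ rows. Let $\mathcal V$ be the space of vectors annihilated by all rows outside $J$ in the block rows $1,\dots,M-1$. Put
$$I_0=\{r:(M,r)\notin J\},\qquad Bu=(u(M,r))_{r\in I_0}.$$
Solving successively for $u_{M-1},\dots,u_1$ shows that $u\mapsto(Bu,u|_J)$ is an isomorphism from $\mathcal V$ onto $\mathbb C^{I_0}\times\mathbb C^J$.

Set $d=\lfloor(1-|z|^2)n\rfloor$. For a $d$-dimensional subspace $F\subset\mathbb C^{I_0}$, put $\mathcal V_F=\{u\in\mathcal V:Bu\in F\}$. For a linear functional $a$ depending only on the block $u_{k_0}$, and for $k\le k_0$, define
$$h_k(a)=\sup\{|a(u)|^2:\ u\in\mathcal V_F,\ \|u_k\|\le1\}.$$

**Lemma 2.3.** *Let $F$ and $a$ be deterministic. With overwhelming probability, $u\mapsto u_1$ is injective on $\mathcal V_F$. Moreover, $h_1(a)/h_{k_0}(a)$ and its reciprocal are tame, where $0/0=1$.*

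*Proof.* The space $F_k=\{u_k:u\in\mathcal V_F\}$ depends only on $X_k,\dots,X_{M-1}$ and has dimension at most $d+2$. Let $\tilde X_k$ be $X_k$ with the rows in $J$ deleted. Let $\mathcal E_k$ be the event of Lemma 2.1 for $\tilde X_k$ on $F_{k+1}$. These events are overwhelming.

On $\mathcal E_k\cap\dots\cap\mathcal E_{M-1}$, the block $u_k$ determines $u_{k+1},\dots,u_M$. This gives the injectivity, and also $\dim F_k\ge d$.

Expose $X_{M-1},X_{M-2},\dots$ in turn, and let $k<k_0$. On the earlier events, $a(u)=b^*u_{k+1}$ for an already determined $b\in F_{k+1}$ with $\|b\|^2=h_{k+1}$. We may assume $b\neq0$. If block row $k$ does not meet $J$, then $u_k=X_ku_{k+1}/z$. In an orthonormal basis of $F_{k+1}$, with $S$ as in Lemma 2.2, we get
$$h_k=|z|^2\,b^*S^{-1}b .$$
Since $|z|^2=(1-\dim F_{k+1}/n)(1+O(1/n))$, the conditional expectation of $\mathbf 1_{\mathcal E_k}(h_k/h_{k+1})^p$ is at most $1+C_p/n$, for every real $p$.

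If block row $k$ meets $J$, the least value of $\|u_k\|$ for a given $u_{k+1}$ is $\|\tilde X_ku_{k+1}\|/|z|$. So $c\le h_k/h_{k+1}\le C$ on $\mathcal E_k$. This case occurs at most twice. Hence
$$\mathbb E\big[\mathbf 1_{\cap_k\mathcal E_k}(h_1/h_{k_0})^p\big]\le C_p(1+C_p/n)^M\le C_p' .\qquad ∎$$

To pass from $\mathcal V_F$ to all of $\mathcal V$, we choose $F$ at random.

**Lemma 2.4.** *Let $H\succeq0$ be an $m\times m$ matrix of rank greater than $d$, and let $V$ be an $m\times d$ standard complex Gaussian matrix. Put $\Gamma_V=V(V^*HV)^{-1}V^*$. Suppose that $\lambda>0$ satisfies $\mathbb P(\operatorname{tr}(V^*HV)^{-1}\ge1/\lambda)\ge1/2$. Then, for every $b$ and an absolute constant $c>0$,*
$$\mathbb P\big(b^*\Gamma_Vb\ge c\,b^*(H+\lambda)^{-1}b\big)\ge c .$$

*Proof.* We may assume $H=\operatorname{diag}(\mu_l)$. Let $v_l^*$ be the rows of $V$, and put $S_l=\sum_{r\ne l}\mu_rv_rv_r^*$ and $q_l=v_l^*S_l^{-1}v_l$. Then
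$$(\Gamma_V)_{ll}=(\mu_l+1/q_l)^{-1},\qquad \operatorname{tr}S_l^{-1}\ge\operatorname{tr}(V^*HV)^{-1}.$$
By Paley–Zygmund, $q_l\ge\frac12\operatorname{tr}S_l^{-1}$ with conditional probability at least $1/8$ given $S_l$. So the event $\mathcal A_l=\{(\Gamma_V)_{ll}\ge\frac12(\mu_l+\lambda)^{-1}\}$ has probability at least $1/16$.

Put $T=b^*(H+\lambda)^{-1}b$. The sum $\sum_l|b_l|^2(\mu_l+\lambda)^{-1}\mathbf 1_{\mathcal A_l}$ is at most $T$ and has mean at least $T/16$. Therefore $\sum_l|b_l|^2(\Gamma_V)_{ll}\ge T/64$ with probability at least $1/32$.

Finally, let $D$ be an independent diagonal matrix of random signs. Then $DV$ has the law of $V$, and $b^*\Gamma_{DV}b=(Db)^*\Gamma_V(Db)$. Given $V$, this has mean $\sum_l|b_l|^2(\Gamma_V)_{ll}$, and its second moment is at most three times the squared mean. Apply Paley–Zygmund again. ∎

**Proposition 2.5.** *For each coordinate $j$, the following variable is tame:*
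$$\sup_{0\ne u\in\mathcal V}\frac{|u(j)|^2}{\|u_1\|^2+\|Bu\|^2}.$$

*Proof.* Let $\mathcal Z=\mathcal V\cap\ker B$. By Lemma 2.3, we may assume that $u\mapsto u_1$ is injective on $\mathcal Z$. Put
$$\mathcal V^0=\{u\in\mathcal V:\ u_1\perp\zeta_1\text{ for all }\zeta\in\mathcal Z\}.$$
Then $\mathcal V=\mathcal V^0\oplus\mathcal Z$, and $B$ identifies $\mathcal V^0$ with $\mathbb C^{I_0}$. If $Bu=y$ and $u$ has component $\zeta$ in $\mathcal Z$, we can therefore write
$$\|u_1\|^2=y^*Hy+\|\zeta_1\|^2,\qquad u(j)=b^*y+\zeta(j).$$
The factors are invertible, so $u\mapsto u_1$ maps $\mathcal V$ onto $\mathbb C^n$. Thus $H$ has rank $n-\nu>d$. With $\omega=\sup_{0\ne\zeta\in\mathcal Z}|\zeta(j)|^2/\|\zeta_1\|^2$, the supremum in the statement equals $b^*(H+1)^{-1}b+\omega$.

Let $F$ be the range of an independent Gaussian matrix $V$ as in Lemma 2.4, and apply Lemma 2.3 conditionally on $V$. For $a(u)=u(j)$ we have $h_{k_0}(a)\le1$. So
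$$h_1(a)=b^*\Gamma_Vb+\omega\quad\text{is tame.} \tag{4}$$
Next let $a_s(u)$ be the $s$-th coefficient of $Bu$ in the basis formed by the columns of $V$. This is a functional of $u_M$, with
$$h_M(a_s)\ge\|Ve_s\|^{-2},\qquad h_1(a_s)=[(V^*HV)^{-1}]_{ss}.$$
Hence $1/(nh_1(a_s))$ is tame. Since $d\ge cn$, so is
$$\frac1{\operatorname{tr}(V^*HV)^{-1}}\le\frac1{d^2}\sum_{s=1}^d\frac1{h_1(a_s)} .$$

Let $\lambda$ be a conditional median of the left side, given the factors. The tail probabilities of $\lambda$ are at most twice those of the left side, so $\lambda$ is tame. Lemma 2.4 gives
$$\mathbb P(b^*(H+\lambda)^{-1}b>t)\le c^{-1}\,\mathbb P(b^*\Gamma_Vb>ct).$$
By (4), both $b^*(H+\lambda)^{-1}b$ and $\omega$ are tame. It remains to use $(H+1)^{-1}\preceq(1+\lambda)(H+\lambda)^{-1}$. ∎

The next lemma supplies the starting point for closing the cycle.

**Lemma 2.6.** *There is $c_0>0$ such that, with overwhelming probability, some $\tau\ge c_0$ satisfies*
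$$\Phi(\tau):=\sum_{r=1}^n\ \sup_{0\ne u\in\mathcal V}\frac{|u(1,r)|^2}{\tau\|u_1\|^2+|z|^2\|Bu\|^2}=n .$$

*Proof.* By Proposition 2.5, we may assume that the denominator is positive definite for $\tau>0$. Then $\Phi$ is continuous and $\Phi(\tau)\le n/\tau$. So it suffices to show $\Phi(c_0)\ge n$.

Let $p_1,\dots,p_n$ be the squared singular values of $P=z^{1-M}X_1\cdots X_{M-1}$. Restrict the suprema to vectors that solve all of the first $M-1$ block equations, and use $\|Bu\|\le\|u_M\|$. This gives
$$\Phi(\tau)\ge\sum_l\frac{p_l}{\tau p_l+|z|^2}.$$
Apply (F2) with $\gamma=\kappa$ to each factor in turn. On any fixed subspace of dimension at most $c_\kappa n$, with overwhelming probability,
$$\|Pw\|^2\ge(1-\kappa)^{1-M}\|w\|^2 .$$
Thus at least $c_\kappa n/2$ of the $p_l$ are at least $(1-\kappa)^{1-M}$. Taking coordinate lines also gives $\sum_lp_l\ge n$.

If $(1-\kappa)^{M-1}\le c_\kappa/4$, the first fact gives $\Phi(c_\kappa/4)\ge n$. Otherwise $M$ is bounded, so $\max_lp_l\le C$ with overwhelming probability. The second fact then gives $\Phi(\tau)\ge n/(C\tau+|z|^2)\ge n$ for $\tau\le\kappa/C$. ∎

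### 2.4 Closing the cycle

We state this step abstractly. We identify Hermitian matrices with their quadratic forms.

**Proposition 2.7.** *Let $\mathcal V$ be a complex Euclidean space of dimension $|I_0|+\nu$, where $\nu\in\{1,2\}$. Let $T:\mathcal V\to\mathbb C^n$ be linear, put $\Sigma=T^*T$, and let $b_i\in\mathcal V$ for $i\in I_0$. Suppose that*
$$Q=t_0\Sigma+\sum_{i\in I_0}b_ib_i^*\succ0,\qquad \operatorname{tr}Q^{-1}\Sigma=1,\qquad t_0\ge c_0|I_0| .$$
*Let $x_i=T^*\xi_i$, where the vectors $\xi_i$ have jointly independent entries satisfying (1). For each $a\in\mathcal V$ there is a random variable $Z$, with $\mathbb EZ^p\le C_p$ for all $p\geq1$, such that*
$$|a^*u|^2\le Z\,(a^*Q^{-1}a)\,\|Tu\|^2\quad\text{whenever }x_i^*u=b_i^*u\text{ for all }i\in I_0 .$$

*Proof.* Assume $a\ne0$. We expose the $x_i$ one at a time. Let $I$ be the set of unexposed indices and $m=|I|$. We maintain the space
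$$\mathcal V_I=\{u:\ x_i^*u=b_i^*u\text{ for all }i\notin I\},$$
of dimension $m+\nu$, and a positive definite form $Q_I=t\Sigma+\sum_{i\in I}b_ib_i^*$ on it. We require that
$$\operatorname{tr}Q_I^{-1}\Sigma=1\ \text{ on }\mathcal V_I,\qquad t\ge c_0m/2. \tag{5}$$
Put $h=\sup_{u\in\mathcal V_I}|a^*u|^2/Q_I(u)$. The process stops when $m$ is at most a large constant $m_0$, or at the first step that fails in the sense defined below. Implicit constants do not depend on $m_0$.

*Choosing a row.* Express all forms and functionals in a $Q_I$-orthonormal basis of $\mathcal V_I$. Then $t\Sigma+\sum_{i\in I}b_ib_i^*$ is the identity matrix $\mathrm{Id}$, and $h=\|a\|^2$. Rescale so that $\|a\|=1$ during this step. With $\beta_i=1-\|b_i\|^2\in[0,1]$, we have
$$t=\nu+\sum_{i\in I}\beta_i\le m+2,\qquad \operatorname{tr}\Sigma=1,\qquad\|\Sigma\|\le\frac Cm,\qquad\frac1{m+2}\le\operatorname{tr}\Sigma^2\le\frac Cm .$$
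By Markov's inequality, at least $m^{3/4}/2$ indices satisfy $\beta_i\le t/m+m^{-1/4}$. Since $\sum_i|b_i^*a|^2\le1$, one of them also satisfies $|b_i^*a|^2\le2m^{-3/4}$. Expose that row, drop its index from the notation, and put
$$\alpha=b^*a,\qquad\chi=x^*a,\qquad\mu=b^*x,\qquad q=\|x\|^2,\qquad\eta=m^{-2/5}.$$
The step *succeeds* if each of
$$|\chi|,\qquad|\mu|,\qquad|q-1|,\qquad m|b^*\Sigma x|,\qquad m|x^*\Sigma x-\operatorname{tr}\Sigma^2|$$
is at most $\eta$. By (F1), all five are $O(m^{-1/2})$ in every $L^p$. So the step fails with conditional probability at most $C_pm^{-p}$, for every $p$. If it fails, we stop and leave $I$, $t$ and $h$ unchanged.

*Updating the form.* Suppose the step succeeds. The new space is $(x-b)^\perp$. For unit vectors $u$ in it,
$$|b^*u|^2\le\|b\|^2-\frac{|b^*(x-b)|^2}{\|x-b\|^2}=\frac{\|b\|^2}{1+\|b\|^2}+O(\eta)\le\frac23 .$$
So $\mathrm{Id}-bb^*$ is at least $1/3$ on this space. Let $\Gamma$ be the inverse of the restricted form, extended by zero. Apply the Woodbury formula to $\mathrm{Id}-bb^*+w(x-b)(x-b)^*$ and let $w\to\infty$. The result is
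$$\Gamma=\mathrm{Id}+\frac{(q-1)bb^*+(1-\mu)bx^*+(1-\bar\mu)xb^*-\beta xx^*}{|1-\mu|^2+\beta(q-1)} . \tag{6}$$
The denominator is $1+O(\eta)$. It follows that
$$\operatorname{tr}\Gamma\Sigma=1-\beta\operatorname{tr}\Sigma^2+O(\eta/m),\qquad \operatorname{tr}(\Gamma\Sigma)^2=\operatorname{tr}\Sigma^2+O(m^{-2}),$$
where the second estimate uses that $\Gamma-\mathrm{Id}$ has rank at most two.

Now replace $t$ by $t-s$, with $|s|\le2$. The inverse becomes $\Gamma_s=\Gamma+s\Gamma\Sigma\Gamma+O(m^{-2})$ in operator norm. Hence
$$\operatorname{tr}\Gamma_s\Sigma=1+(s-\beta)\operatorname{tr}\Sigma^2+O(\eta/m).$$
By continuity, some $s=\beta+O(\eta)$ makes this trace equal to $1$, and we use that $s$. Our choice of row gives
$$\frac{t-s}{m-1}\ge\frac tm-Cm^{-5/4}.$$
For large $m_0$, these losses sum to at most $c_0/2$. So (5) persists.

*The change in $h$.* The step multiplies $h$ by $\rho=a^*\Gamma_sa$. By (6), $\|\Gamma a-a\|=O(m^{-3/8})$. Therefore
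$$s\,a^*\Gamma\Sigma\Gamma a=\beta\,a^*\Sigma a+O(m^{-11/8}).$$
Again by (6),
$$a^*\Gamma a=1+2\operatorname{Re}(\bar\alpha\chi)-\beta|\chi|^2+O\big(\eta(|\alpha|+|\chi|)^2\big).$$
Together these give
$$\rho=1+\Delta+O(m^{-11/10}),\qquad\Delta=2\operatorname{Re}(\bar\alpha\chi)-\beta(|\chi|^2-a^*\Sigma a).$$
Conditionally on the past, $\Delta$ has mean zero and bounded variance. On success, $|\Delta|\le Cm^{-3/4}$. Set $\rho=1$ on failure. Cauchy–Schwarz bounds the contribution of the failure event to $\mathbb E\Delta$ by $O(m^{-2})$. So, for $p\ge1$,
$$\mathbb E[\rho^p\mid\text{past}]\le1+C_pm^{-11/10}.$$
These errors are summable in $m$. Thus the final value $h_*$ satisfies $\mathbb Eh_*^p\le C_p(a^*Q^{-1}a)^p$.

*Conclusion.* Let $m_*$ be the final value of $m$. Then $\mathbb P(m_*=m)\le C_pm^{-p}$ for every $p$. If the process reaches stage $m$, let $\Pi$ be the orthogonal projection onto $T\mathcal V_I$ and put
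$$U_m=m+2+\sum_{i\in I}\|\Pi\xi_i\|^2 .$$
Otherwise put $U_m=0$. On arrival at stage $m$, the vectors $\xi_i$ with $i\in I$ are independent of the past. So $\|U_m\|_{L^p}\le C_pm^2$ by (F1), and
$$\mathbb EU_{m_*}^p\le\sum_m\mathbb P(m_*=m)^{1/2}\|U_m\|_{L^{2p}}^p\le C_p .$$
If $u$ satisfies all the constraints, then $b_i^*u=\xi_i^*Tu$ for $i\in I$. At the final stage, therefore,
$$|a^*u|^2\le h_*Q_I(u)\le h_*U_{m_*}\|Tu\|^2 .$$
Take $Z=h_*U_{m_*}/(a^*Q^{-1}a)$. ∎

### 2.5 Normal vectors and distances

Let $\mathcal K_J$ be the space annihilated by all rows of $Y$ outside $J$. It has dimension $|J|$.

**Proposition 2.8.** *Let $|J|\in\{1,2\}$. For each coordinate $j$ and each block $\ell$, the variable*
$$Z_{j\ell}=\sup_{0\ne u\in\mathcal K_J}\frac{n|u(j)|^2}{\|u_\ell\|^2}$$
*is tame, where $0/0=0$. Consequently, the suprema over unit vectors $u\in\mathcal K_J$ of*
$$N|u(j)|^2,\qquad\frac1{M\|u_\ell\|^2},\qquad\frac{\sqrt n\sum_r|u(\ell,r)|^3}{\|u_\ell\|^3} \tag{7}$$
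*are tame.*

*Proof.* By cyclic relabeling, take $\ell=1$. Condition on $X_1,\dots,X_{M-1}$, and take $\tau$ from Lemma 2.6. Apply Proposition 2.7 with
$$Tu=u_1/\sqrt n,\qquad b_r^*u=z\,u(M,r),\qquad t_0=n\tau,\qquad a^*u=u(j),$$
and with the $\xi_r$ given by the conjugated rows of $\sqrt n\,X_M$. The trace condition is $\Phi(\tau)=n$, and the constraints define $\mathcal K_J$. The factor $a^*Q^{-1}a$ is tame by Proposition 2.5. This proves the first claim.

Summing $n|u(j)|^2\le Z_{j\ell}\|u_\ell\|^2$ over $j$ bounds the second quantity in (7) by an average of the $Z_{j\ell}$. The third is at most an average of the $Z_{j\ell}^{3/2}$. For the first, use
$$1=\sum_\ell\|u_\ell\|^2\ge n|u(j)|^2\sum_\ell Z_{j\ell}^{-1}\ge\frac{N|u(j)|^2}{M^{-1}\sum_\ell Z_{j\ell}} .\qquad∎$$

Write $y_i(u)=(Yu)(i)$.

**Lemma 2.9.** *Let $i\in J$ and $|J|\le2$. Let $u\in\mathcal K_J$ be a unit vector determined by the rows other than $i$. Then $\sqrt N|y_i(u)|$ is tame, and*
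$$\mathbb P\big(\sqrt N|y_i(u)|\le\varepsilon\big)\le C(\varepsilon+n^{-1/2}).$$

*Proof.* Let row $i$ lie in block $k$, and condition on the other rows. Then
$$\sqrt N\,y_i(u)=\sqrt M\sum_r\xi_r\,u(k+1,r)-z\sqrt N\,u(i).$$
Tameness follows from (F1) and the first bound in (7). By (F3) and the other two bounds, the conditional small ball probability is at most $\min\{1,Z(\varepsilon+n^{-1/2})\}$ with $Z$ tame. This is at most $(\varepsilon+n^{-1/2})\min(Z,n)$. Take expectations. ∎

*Proof of Theorem 1.1.* Put $G=Y^{-1}$, and define
$$f_i=\|Ge_i\|^2/N,\qquad g_j=\|G^*e_j\|^2/N .$$
The column $Ge_i$ spans $\mathcal K_{\{i\}}$, so $f_i^{-1/2}=\sqrt N|y_i(u)|$ for a unit vector $u\in\mathcal K_{\{i\}}$. Thus Lemma 2.9 applies to $f_i^{-1/2}$.

*Lower bound.* After the order of the blocks is reversed, $Y^*$ has the same form as $Y$. Applying (7) to both matrices gives tame variables $E_{ji},E'_{ji}$ with
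$$|G_{ji}|^2\le E_{ji}f_i,\qquad|G_{ji}|^2\le E'_{ji}g_j . \tag{8}$$
Write $\|\cdot\|_p$ for the $p$-norm of an array with respect to the uniform probability measure on its indices. Averaging (8) and using Hölder's inequality gives
$$g_j\le\|E_{j\cdot}\|_3\|f\|_{3/2},\qquad f_i\le\|E'_{\cdot i}\|_3\|g\|_{3/2}. \tag{9}$$
With the tame variable $Z=\|E\|_3\|E'\|_3$, we obtain
$$\|f\|_3\le Z\|f\|_{3/2}\le Z\|f\|_1^{1/2}\|f\|_3^{1/2},\qquad\text{so}\qquad\|f\|_3\le Z^2\|f\|_1 . \tag{10}$$
By Paley–Zygmund, at least a fraction $1/(4Z^4)$ of the indices satisfy $f_i\ge\|f\|_1/2$. Markov's inequality and Lemma 2.9 now give, for every $t\ge1$,
$$\mathbb P(\|f\|_1\ge\varepsilon^{-2})\le\mathbb P(4Z^4>t)+Ct(\varepsilon+n^{-1/2}).$$
Take $t=(\varepsilon+n^{-1/2})^{-\delta}$, which we may assume is at least $1$. We conclude that $\|f\|_1^{-1/2}=N/\|G\|_{\rm HS}$ is nondegenerate. Hence so is the larger variable $Ns_{\min}(Y)$.

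*Upper bound.* Fix $i$. For $i'\ne i$, let $w,w'\in\mathcal K_{\{i,i'\}}$ represent the restrictions of $y_i,y_{i'}$ to this space. The vectors $Ge_i,Ge_{i'}$ form the dual basis, so the two Gram matrices are inverse to each other. Thus
$$\rho_{i'}:=\frac{|\langle Ge_{i'},Ge_i\rangle|}{\|Ge_i\|^2}=\frac{|\langle w,w'\rangle|}{\|w'\|^2}=\frac{\sqrt N\,|y_i(w'/\|w'\|)|}{\sqrt N\,\|w'\|}.$$
The vector $w'$ does not depend on row $i$, so the last numerator is nondegenerate by Lemma 2.9. The denominator is tame, by the same lemma applied to $y_{i'}$ and an orthonormal basis of $\mathcal K_{\{i,i'\}}$. So each $\rho_{i'}$ is nondegenerate.

Put $W=(N^{-1}\sum_{i'\ne i}\rho_{i'}^2)^{1/2}$. If $W\le\varepsilon$, then at least half of the $\rho_{i'}$ are at most $2\varepsilon$. By Markov's inequality, $W$ is nondegenerate. Finally,
$$\|G\|\ge\frac{\|G^*Ge_i\|}{\|Ge_i\|}\ge NWf_i^{1/2},$$
and $f_i^{-1/2}$ is tame. Therefore $\|G\|/N=1/(Ns_{\min}(Y))$ is nondegenerate. ∎

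*Proof of Corollary 1.5.* Solving $Yu=(v,0,\dots,0)$ shows that the top left block of $G$ is
$$G^{11}=z^{M-1}(X_1\cdots X_M-z^MI)^{-1}.$$
By (9) and (10), each $f_i/\|f\|_1$ is tame. By (8), $\|G^{11}\|_{\rm HS}^2\le Zn^2\|f\|_1$ for a tame $Z$. Hence $n/\|G^{11}\|$ is nondegenerate, which gives the claim. ∎

## 3. Proofs of Theorem 1.3 and Proposition 1.2

### 3.1 Bounded fourth moments

Here constants depend on $c_2,C_4,M$. We may assume that $n$ is large, $\varepsilon\le1$ and $\Lambda^{5M}\le\sqrt n$. Let $|w|_s$ denote the distance from $w$ to the vectors with at most $s$ nonzero coordinates. Put
$$\rho=c'\Lambda^{-2M},\qquad s=\lfloor c''n/\log(2\Lambda)\rfloor,$$
where first $c'$ and then $c''$ are chosen sufficiently small. As in [KOV, CJP], we carry a net around the cycle.

**Lemma 3.1.** *With probability at least $1-Cn^{-1/2}$, every unit vector $u$ with $\max_k|(Yu)_k|_1\le\rho$ satisfies $\min_k|u_k|_s>\rho$.*

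*Proof.* Obtain $X_k'$ from $X_k$ by setting to zero the entries with $|\xi|>n^{2/5}$. The expected number of such entries is $O(n^{2/5})$. So there are at most $n^{9/10}\le s-1$ of them, except with probability $O(n^{-1/2})$. The truncation changes the means of the $\xi$ by $O(n^{-6/5})$ and their variances by $o(1)$.

Latała's theorem [La] gives $\mathbb E\|X_k'\|\le C$. Talagrand's inequality for convex Lipschitz functions [T, Theorem 2.1.13] then gives $\|X'_k\|\le C$, except with probability $O(e^{-cn^{1/5}})$.

For a fixed $w$, Paley–Zygmund shows that each coordinate of $X_k'w$ has modulus at least $c\|w\|/\sqrt n$ with probability at least $c$. These coordinates are independent, so for small $c''$,
$$\mathbb P\big(|X_k'w|_{2s}<c\|w\|\big)\le e^{-cn}. \tag{11}$$

Let $\mathcal S$ be a fixed $\rho$-net of the $s$-sparse vectors of norm at most $C\Lambda$. Define
$$\mathcal N_{M+1}=\mathcal S,\qquad\mathcal N_k=z^{-1}(X_k'\mathcal N_{k+1}-\mathcal S)\quad(k=M,\dots,2).$$
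Each of these sets has at most $\big[\binom ns(C\Lambda/\rho)^{2s}\big]^M\le e^{cn/2}$ elements. Also $\mathcal N_{k+1}$ is independent of $X_k$. By (11), we may assume that $|X_k'w|_{2s}\ge c\|w\|$ for all $1\le k\le M$ and all $w\in\mathcal N_{k+1}$.

Suppose that $u$ is as in the statement and $|u_1|_s\le\rho$, and write $u_{M+1}=u_1$. The vectors $w_k=X_k'u_{k+1}-zu_k$ satisfy $|w_k|_s\le\rho$ and $\|w_k\|\le C\Lambda$. So they lie within $2\rho$ of $\mathcal S$, as does $u_{M+1}$. Downward induction gives $\operatorname{dist}(u_k,\mathcal N_k)\le C\Lambda^{M-1}\rho$ for $2\le k\le M+1$. Hence, for $1\le k\le M$,
$$c\|u_{k+1}\|\le|X_k'u_{k+1}|_{2s}+C\Lambda^{M-1}\rho\le\Lambda|u_k|_s+C\Lambda^{M-1}\rho .$$
Upward induction from $|u_1|_s\le\rho$ gives $\|u\|\le C\Lambda^{2M}\rho<1$, a contradiction. A union bound over the cyclic relabelings handles the other blocks. ∎

*Proof of Theorem 1.3.* Suppose that $s_{\min}(Y)\le\varepsilon/n$, which is at most $\rho$. Take a unit vector $v$ with $\|Y^*v\|=s_{\min}(Y)$. Apply Lemma 3.1 to $Y^*$. Outside an event of probability $Cn^{-1/2}$ we get $|v_1|_s>\rho$. So more than $s$ indices $i$ in the first block satisfy $|v(i)|\ge\rho/\sqrt n$.

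For each $i$ in the first block, let $u^{i}$ be a unit vector annihilated by, and determined by, the other rows. Then $|v(i)||y_i(u^{i})|=|v^*Yu^{i}|\le\varepsilon/n$. So more than $s$ of these indices satisfy $\sqrt n\,|y_i(u^{i})|\le\varepsilon/\rho$.

For each fixed $i$, Lemma 3.1 gives $|u_2^{i}|_s>\rho$, except with probability $Cn^{-1/2}$. Deleting the $s$ largest coordinates of $u^i_2$ then leaves a vector $w$ with $\|w\|>\rho$ and $\|w\|_\infty\le s^{-1/2}$. Condition on everything except the entries of row $i$ that multiply $w$. By (F3),
$$\mathbb P\big(\sqrt n\,|y_i(u^{i})|\le\varepsilon/\rho\big)\le C\rho^{-1}(\varepsilon/\rho+s^{-1/2}).$$
Markov's inequality now bounds the required probability by
$$C(n/s)^{3/2}\rho^{-2}(\varepsilon+n^{-1/2})\le C\Lambda^{5M}(\varepsilon+n^{-1/2}).\qquad∎$$

### 3.2 Longer products

*Proof of Proposition 1.2.* We use the generalized Schur decomposition $X_k=U_kT_kU_{k+1}^*$, with $U_k$ unitary, $U_{M+1}=U_1$ and $T_k$ upper triangular. Choose the order of the eigenvalues and the phases uniformly at random. By [ARRS], the diagonal entries $t_{k,r}$ of the $T_k$ then have joint density proportional to
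$$\exp\Big(-n\sum_{k,r}|t_{k,r}|^2\Big)\prod_{r<r'}\Big|\prod_kt_{k,r}-\prod_kt_{k,r'}\Big|^2 .$$
Expand the Vandermonde determinant and integrate out the phases. The result is a uniform mixture over permutations $\pi$ of $[n]$. Given $\pi$, the variables $n|t_{k,r}|^2$ are independent with law $\operatorname{Gamma}(\pi(r))$. Choose $r$ with $\pi(r)=\lfloor n/2\rfloor$, and write $t_k=t_{k,r}$.

The matrix $Y(z)$ is unitarily equivalent to a block triangular matrix. One of its diagonal blocks is the map $Y_r:w\mapsto(t_kw_{k+1}-zw_k)_k$ on $\mathbb C^M$. Hence $s_{\min}(Y(z))\le s_{\min}(Y_r)$.

Take $z=z_n=\exp(\mathbb E\log|t_1|)$, so that $z_n^2\to1/2$. Put $w_k=\prod_{h=k}^M(t_h/z)$. Then $\log|w_k|$ is a centered random walk. Its steps have variance of order $1/n$ and fourth moment $O(n^{-2})$.

Brownian motion almost surely has times $a<m<b$ at which the middle value exceeds both outer values. Let $\gamma_n\to0$. By the invariance principle, with probability tending to $1$ there are indices $a<m<b$ with
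$$|w_m|\ge e^{\gamma_n\sqrt{M/n}}\max(|w_a|,|w_b|).$$
The image of $w\mathbf 1_{(a,b]}$ under $Y_r$ has only two nonzero coordinates, $zw_a$ and $-zw_b$. Therefore
$$s_{\min}(Y(z))\le\sqrt2\,e^{-\gamma_n\sqrt{M/n}}.$$
Our assumption implies $\sqrt{M/n}/\log N\to\infty$. Letting $\gamma_n$ tend to zero slowly enough completes the proof. ∎

## References

[ARRS] K. Adhikari, N. K. Reddy, T. R. Reddy, K. Saha, *Determinantal point processes in the plane from products of random matrices*, Ann. Inst. H. Poincaré Probab. Statist. 52 (2016).

[BJW] Z. Burda, R. A. Janik, B. Waclaw, *Spectrum of the product of independent random Gaussian matrices*, Phys. Rev. E 81 (2010).

[BS] Z. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[BSS] J. Batson, D. A. Spielman, N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).

[CJP] R. Chaudhuri, V. Jain, N. S. Pillai, *Universality and least singular values of random matrix products: a simplified approach*, arXiv:2007.03595.

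[DLLM] M. Dereziński, F. Liang, Z. Liao, M. W. Mahoney, *Precise expressions for random projections: low-rank approximation and randomized Newton*, arXiv:2006.10653.

[H1] Y. Han, *The circular law for random band matrices with arbitrary doubly stochastic variance profiles*, arXiv:2410.16457.

[H2] Y. Han, *The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law*, arXiv:2609.01295.

[H3] Y. Han, *Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices*, arXiv:2612.04018.

[HJ] B. Hanin, T. Jiang, *Global universality of singular values in products of many large random matrices*, arXiv:2503.07872.

[KOV] P. Kopel, S. O'Rourke, V. Vu, *Random matrix products: universality and least singular values*, arXiv:1802.03004.

[La] R. Latała, *Some estimates of norms of random matrices*, Proc. Amer. Math. Soc. 133 (2005).

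[LP] B. Letwin, A. R. Polavarapu, *On the smallest singular value of the product of random and deterministic matrices*, arXiv:2607.06785.

[LPJBT] D. LeJeune, P. Patil, H. Javadi, R. G. Baraniuk, R. J. Tibshirani, *Asymptotics of the sketched pseudoinverse*, arXiv:2211.03751.

[N] C. M. Newman, *The distribution of Lyapunov exponents: exact results for random matrices*, Comm. Math. Phys. 103 (1986).

[OS] S. O'Rourke, A. Soshnikov, *Products of independent non-Hermitian random matrices*, Electron. J. Probab. 16 (2011).

[RV1] M. Rudelson, R. Vershynin, *The Littlewood–Offord problem and invertibility of random matrices*, Adv. Math. 218 (2008).

[RV2] M. Rudelson, R. Vershynin, *The least singular value of a random square matrix is $O(n^{-1/2})$*, C. R. Math. Acad. Sci. Paris 346 (2008).

[T] T. Tao, *Topics in Random Matrix Theory*, Amer. Math. Soc., 2012.
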